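\documentclass[centertags,leqno]{article}

\usepackage{amsmath,amssymb,latexsym,theorem}

{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
 {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ks}{K^{\rm sep}}
\newcommand{\Fs}{F^{\rm sep}}
\newcommand{\diff}{{\rm d}}
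\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Rigidity of special deformation data\\ in arbitrary rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Wewers' rigidity theorem for special deformation data to every marked curve, every Galois group of order prime to $p$ and every representation, with an explicit bound. For reflection groups we obtain the exact number of solutions, counted with multiplicity. Finiteness fails if $p$ divides the order of the group, and for odd $p$ it fails even for tame covers.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$. A (multiplicative) {\em deformation datum} $(Z,V)$ over $X$ consists of a Galois cover $\pi:Z\to X$, whose group $H$ has order prime to $p$, and a finite $H$-stable $\FF_p$-vector space $V$ of logarithmic differential forms on $Z$. Such data describe the inseparable part of the stable reduction of Galois covers. Those coming from three point covers satisfy a numerical condition and are called {\em special}, see \cite{special}, \cite{bad}.

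The {\em rigidity theorem} of Wewers (\cite{cotang}, Theorem 5.14) says that there are only finitely many special deformation data of a given type, and that they are defined over finite fields. Its setting is narrow in two ways. The base is the projective line with three marked points. Moreover, $V$ is irreducible and splits over $\bar{\FF}_p$ into characters, so that $H$ acts through a cyclic quotient. These assumptions force the datum to be {\em pure}, a cohomological vanishing condition on which the proof, by deformation theory, depends.

The condition of being special has a meaning on any curve. Fix a set $S\subset X$ of $n$ points and put $L:=\Omega_{X/k}(S)$. We call $(Z,V)$ {\em $S$-special} if
\[
   V\;\subset\;H^0(Z,\pi^*L)
\]
and if no nontrivial inertia group outside $S$ acts trivially on $V$. The cover may be branched outside $S$, and the position of these branch points is not prescribed. We prove the following.
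\begin{itemize}
\item {\em Rigidity} (Theorems \ref{bound} and \ref{rigid}): for every $(X,S)$ there are only finitely many $S$-special deformation data with $H$ of given order. They are defined over any algebraically closed field of definition of $(X,S)$. Nothing is assumed about the module $V$ or about purity. If $H$ acts faithfully on a given module $V$, with ring of invariants generated in degrees $e_1,\ldots,e_r$, their number is at most $p^{\sum_i h^0(L^{e_i})}$.
\item {\em Counting} (Theorem \ref{count}): the data above are among the solutions of a system of equations which we attach to a group $H\subset\GL(V)$. If $H$ is generated by pseudo-reflections, the solutions with given admissible residues form a finite flat scheme over $\overline{\M}_{g,n}$ of degree exactly $p^D$, where $D=\sum_i h^0(L^{e_i}(-S))$.
\item {\em Sharpness of the count} (Theorem \ref{sharp}): for $H=\{\pm1\}$, $p\geq5$, a general marked curve and residues not all zero, the $p^{3g-3+n}$ solutions are distinct.
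\item {\em Sharpness of the hypothesis} (Theorems \ref{wild} and \ref{tame}): on the line with three or more marked points, the set of solutions for a finite group $H\subset\GL(V)$ is finite {\em if and only if} $p$ does not divide $|H|$. For odd $p$ there is even an infinite family of tame covers of degree $p$, the smallest possible degree.
\end{itemize}
For $p=2$ we have only wildly ramified families. We do not claim that our bound is sharp for groups which are not reflection groups.

\vspace{1ex}
Apart from \cite{cotang}, the closest earlier results on deformation data concern the case $\dim V=1$. Finiteness on the line with three points goes back to \cite{special}, and Bouw \cite{Bouw} studied the dimension of more general families. Bouw and Wewers \cite{BW} related data of rank one to nilpotent indigenous bundles, which by a theorem of Mochizuki \cite{Mochizuki} form a finite flat cover of $\M_{g,n}$ of degree $p^{3g-3+n}$. This gives finiteness on any curve, but only in rank one and for particular local invariants outside $S$. Mochizuki's theorem has been extended to opers, see \cite{JP}, \cite{BT}, \cite{Wak}.

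We use neither deformations of group scheme actions nor connections. We do borrow from the theory of opers the idea of looking for equations whose leading terms are $p$th powers, and from Mochizuki the use of degenerate curves. The new ingredient is the source of the equations, namely the covariants of $H$.

\vspace{1ex}
In \S\ref{points} we restate the problem in terms of invariants. We work over any finite field $\FF_q$, which costs nothing and strengthens the result in Wewers' own setting (Corollary \ref{cyclic}). Rigidity is proved in \S\ref{rigidity}, reflection groups are treated in \S\ref{reflection}, and \S\ref{modular} contains the counterexamples.

\section{Logarithmic points}\label{points}

In this section we fix notation and define the objects to be counted.

\subsection{}\label{cartier}

Let $X$, $S$ and $L$ be as in the introduction, and set $W_e:=H^0(X,L^e)$. Let $K=k(X)$, choose a separating element $x\in K$, and put $\Omega:=\Ks\,\diff x$. We write $\Omega^e$ for the $e$th tensor power of this line. For $\tau\in S$ with local parameter $z$ and $w\in W_e$, let $\res_\tau w$ be the value of $w/(\diff z/z)^e$ at $\tau$.

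The Cartier operator $\Ca:\Omega\to\Omega$ is additive, commutes with the Galois action and satisfies $\Ca(u^p\eta)=u\,\Ca(\eta)$. It is given by either of the formulas
\begin{equation}\label{local}
 \Ca(y\,\diff x)=\Big(-\frac{\diff^{p-1}y}{\diff x^{p-1}}\Big)^{1/p}\diff x,
 \qquad
 \Ca\Big(\sum_j c_jz^j\frac{\diff z}{z}\Big)=\sum_j c_{pj}^{1/p}z^j\frac{\diff z}{z}.
\end{equation}
Its kernel consists of the exact forms, and its fixed points are the logarithmic forms $\diff u/u$, see \cite{Serre}.

Let $q$ be a power of $p$ and $\Ca_q$ the iterate of $\Ca$ which is $q^{-1}$-linear. For $e\geq1$ we extend it to a map
\[
 \Ca_q:\Omega^{q(e-1)+1}\to\Omega^e,\qquad
 u^q\eta\mapsto u\,\Ca_q(\eta)\quad(u\in\Omega^{e-1},\ \eta\in\Omega).
\]
By \eqref{local} it sends $W_{q(e-1)+1}$ to $W_e$, and
\begin{equation}\label{residue}
   (\res_\tau\Ca_qw)^q=\res_\tau w\qquad(\tau\in S).
\end{equation}

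\subsection{}

Let $V$ be an $\FF_q$-vector space with basis $\phi_1,\ldots,\phi_s$ and let $H\subset\GL(V)$ be a subgroup. Let $P=\bigoplus_eP_e$ be the symmetric algebra of $V$. An $\FF_q$-linear map $\omega:V\to\Omega$ extends multiplicatively to maps $P_e\to\Omega^e$, written $f\mapsto f(\omega)$.

\begin{defn}\label{logdef}
A {\em logarithmic point} of type $(H,V)$ on $(X,S)$ is an $H$-orbit of $\FF_q$-linear maps $\omega:V\to\Omega$ such that
\begin{itemize}
\item[(i)] $\Ca_q\circ\omega=\omega$, and
\item[(ii)] $I(\omega)\in W_e$ for all $e$ and all $I\in P_e^H$.
\end{itemize}
The set of logarithmic points is denoted by $\Lambda(H,V)$.
\end{defn}

\begin{rem}\label{integral}
Let $\pi:Z\to X$ be the cover whose function field is generated by the functions $\omega(\phi)/\diff x$. Then (ii) holds if and only if the orbit of $\omega$ is Galois stable and $\omega(V)\subset H^0(Z,\pi^*L)$. Indeed, invariants separate orbits, so Galois stability means that all $I(\omega)$ are rational over $X$. The statement on regularity follows because $X$ and $Z$ are normal and every $\phi\in V$ is a root of $\prod_{h\in H}(T-h\phi)\in P^H[T]$. If (ii) holds, then $\pi$ is Galois and its group is a subquotient of $H$.
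\end{rem}

\subsection{}

Deformation data are as in \cite{cotang}, Definition 4.1. In particular, $|H|$ is prime to $p$ and an $\FF_p$-basis of $V$ is linearly independent over $k$.

\begin{defn}\label{specialdef}
A deformation datum $(Z,V)$ over $X$ is {\em $S$-special} if
\begin{itemize}
\item[(a)] $V\subset H^0(Z,\pi^*L)$, and
\item[(b)] for $\xi\in Z-\pi^{-1}(S)$, the stabilizer $H_\xi$ is trivial or acts nontrivially on $V$.
\end{itemize}
\end{defn}

Condition (b) is automatic if $H$ acts faithfully on $V$. Without it one could replace $Z$ by any larger cover. If the action is faithful, Remark \ref{integral} shows that an embedding $k(Z)\subset\Ks$ yields an element of $\Lambda(H,V)$, with $q=p$, which determines $(Z,V)$.

\begin{rem}\label{compare}
A normalized special deformation datum in the sense of \cite{cotang}, Definition 5.5, is $S$-special for $X=\PP^1$ and $S=\{0,1,\infty\}$. To see this, recall that it is described by the numbers $\sigma^{(i)}=(\ord_\xi\omega_i+1)/|H_\xi|$, where the $\omega_i$ are eigenforms spanning $V\otimes k$. Condition (a) says that $\sigma^{(i)}\geq0$ over $S$ and $\sigma^{(i)}\geq1$ elsewhere, which holds by that definition. At a critical point outside $S$ the definition also gives $1<\sigma^{(i)}<2$ for some $i$. Then $H_\xi$ acts nontrivially on $\omega_i$, whence (b).
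\end{rem}

\section{Rigidity}\label{rigidity}

Throughout this section $|H|$ is prime to $p$. We identify $\Lambda(H,V)$ with the set of points of a scheme, whose finiteness can be read off from its equations.

\subsection{}

A {\em covariant} of degree $e\geq1$ is an element
\[
   c=\sum_l f_l\otimes\phi_l\;\in\;(P_{e-1}\otimes V)^H.
\]
The map $f\mapsto f^q$ is $\FF_q$-linear and $H$-equivariant. Hence $c$ gives rise to two invariants,
\[
  c^\natural:=\sum_lf_l\phi_l\in P_e^H,\qquad
  c^\flat:=\sum_lf_l^q\phi_l\in P_{q(e-1)+1}^H.
\]
For every linear map $\omega:V\to\Omega$ we have, by the definition of $\Ca_q$,
\begin{equation}\label{key}
  c^\natural(\omega)-\Ca_q(c^\flat(\omega))
  \;=\;\sum_lf_l(\omega)\,\big(\omega(\phi_l)-\Ca_q\,\omega(\phi_l)\big).
\end{equation}

Let $A$ be the $k$-scheme whose $R$-points are the homomorphisms of graded $\FF_q$-algebras $a:P^H\to\bigoplus_eW_e\otimes_kR$. If $I_1,\ldots,I_r$ are homogeneous generators of $P^H$, of positive degrees $e_1,\ldots,e_r$, then $a\mapsto(a(I_i))_i$ is a closed embedding of $A$ into the affine space $\bigoplus_iW_{e_i}$.

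Let $W_e\to W_e^{(q)}$, $w\mapsto w^{(q)}$, be the Frobenius morphism, which raises coordinates to the $q$th power. The map $\hat{\Ca}(w):=(\Ca_qw)^{(q)}$ from $W_{q(e-1)+1}$ to $W_e^{(q)}$ is $k$-linear.

\begin{defn}\label{Ndef}
We let $N\subset A$ be the closed subscheme defined by the equations
\begin{equation}\label{equations}
    a(c^\natural)^{(q)}\;=\;\hat{\Ca}\big(a(c^\flat)\big),
\end{equation}
where $c$ runs over all covariants.
\end{defn}

\begin{lem}\label{pointlem}
Sending $\omega$ to $(I\mapsto I(\omega))$ defines a bijection $\Lambda(H,V)\to N(k)$.
\end{lem}

\proof
The map is well defined by \eqref{key}, and injective because invariants separate orbits. Let $a\in N(k)$. Dividing by powers of $\diff x$ we obtain a homomorphism $K\otimes P^H\to K$. By integrality it extends to a surjection $y:K\otimes P\to K'$ onto a finite field extension of $K$.

We first show that $K'/K$ is separable. Let $H'\subset H$ be the stabilizer of the maximal ideal $\mathfrak{m}=\ker y$; it acts on $K'$ over $K$. Given $u\in(K')^{H'}$, choose a lift $\tilde u\in K\otimes P$ which lies in all conjugates of $\mathfrak{m}$ other than $\mathfrak{m}$. Then $|H'|\,u=y(\sum_{h\in H}h\tilde u)\in K$. Since $p\nmid|H'|$, we get $(K')^{H'}=K$, and $K'/K$ is Galois.

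We may thus embed $K'$ in $\Ks$ and set $\omega(\phi):=y(\phi)\,\diff x$. This map has invariants $a$. Put $\delta:=\omega-\Ca_q\circ\omega$. By \eqref{key}, \eqref{equations} and linearity,
\[
  \sum_lf_l(y)\,\delta(\phi_l)=0\qquad\text{for all }\
  \sum_lf_l\otimes\phi_l\in(\Ks\otimes P\otimes V)^H.
\]
Here we regard $y$ as a point of $\Hom(V,\Ks)$. Its stabilizer $H_y$ fixes $\omega$, and therefore $\delta$. Choose $u\in\Ks\otimes P$ with value $1$ at $y$ and value $0$ at the other points of the orbit of $y$. Applying the last equation to $\sum_hh(u\otimes\phi)$ gives $|H_y|\,\delta(\phi)=0$ for all $\phi\in V$. Hence $\delta=0$.
\Endproof

\begin{thm}\label{bound}
The scheme $N$ is finite, and
\[
   |\Lambda(H,V)|\;\leq\;\dim_k\Oo(N)\;\leq\;q^{\,\sum_{i=1}^rh^0(X,L^{e_i})}.
\]
\end{thm}

\proof
The multiplication map $P_{e-1}\otimes V\to P_e$ is surjective, and it remains so on invariants because $p\nmid|H|$. Hence $I_i=c_i^\natural$ for some covariant $c_i$.

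Choose linear coordinates $t_\alpha$ on each summand of $\bigoplus_iW_{e_i}$, and give those on the $i$th summand the weight ${\rm wt}(t_\alpha):=e_i$. The invariant $c_i^\flat$ is a polynomial in $I_1,\ldots,I_r$ and has degree $qe_i-(q-1)$. Therefore the equations \eqref{equations} for $c_1,\ldots,c_r$ take the form
\begin{equation}\label{leading}
   t_\alpha^q=G_\alpha(t),\qquad {\rm wt}(G_\alpha)<{\rm wt}(t_\alpha^q),
\end{equation}
with one equation for each $\alpha$. By induction on the weight, $\Oo(N)$ is spanned by the monomials in which all exponents are less than $q$.
\Endproof

\subsection{}

We can now prove the main result. By Remark \ref{compare} it contains \cite{cotang}, Theorem 5.14.

\begin{thm}[Rigidity]\label{rigid}
Let $X$ be any smooth projective curve over $k$, let $S\subset X$ be finite, and let $m$ be prime to $p$. Up to isomorphism over $X$, there are only finitely many $S$-special deformation data $(Z,V)$ whose Galois group has order $m$. If $(X,S)$ is defined over an algebraically closed subfield $k_0\subset k$, then so is each of them. In particular, if $(X,S)$ is defined over a finite field, then so is each of them.
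\end{thm}

\proof
By Condition (a) we have $\dim_{\FF_p}V\leq h^0(Z,\pi^*L)\leq\max(0,m\deg L+1)$. So there are finitely many possibilities for the group $H$ and the $\FF_p[H]$-module $V$, and we may fix both. Let $\bar H$ be the image of $H$ in $\GL(V)$ and $\bar Z$ the quotient of $Z$ by the kernel. The forms in $V$ descend to $\bar Z$, and $(\bar Z,V)$ is determined by an element of $\Lambda(\bar H,V)$. This set is finite by Theorem \ref{bound}.

By Condition (b), the branch locus of $Z\to X$ is contained in the union of $S$ and the branch locus of $\bar Z\to X$. The prime-to-$p$ fundamental group of a smooth curve is topologically finitely generated (\cite{SGA1}, Expos\'e XIII). This leaves finitely many possibilities for $Z$.

If $(X,S)$ is defined over $k_0$, then the scheme $N$ for $(\bar H,V)$ comes from a finite $k_0$-scheme, so all its points are $k_0$-rational. Lemma \ref{pointlem}, applied over $k_0$, shows that $(\bar Z,V)$ is defined over $k_0$. So are the branch points of $Z\to X$. The prime-to-$p$ fundamental group is invariant under extension of algebraically closed fields ({\em loc.\ cit.}), so $Z$ descends to $k_0$ as well.
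\Endproof

In the setting of \cite{cotang}, \S5, it suffices to impose Condition (a) on a single eigenform.

\begin{cor}\label{cyclic}
Let $X=\PP^1$ and $S=\{0,1,\infty\}$. Let $H$ be cyclic of order $m$ and $\chi_0$ a faithful character whose values generate $\FF_q$. Consider deformation data $(Z,V)$ with group $H$ such that $V$ is irreducible and $V\otimes\FF_q$ contains an eigenform $\omega_0\neq0$ for $\chi_0$ which is a regular section of $\pi^*L$. Their number is at most $q^{m+1}$.
\end{cor}

\proof
We have $\Ca_q\omega_0=\omega_0$ and $\omega_0^m\in W_m$, so $\omega_0$ defines a logarithmic point for the group $\chi_0(H)\subset\GL_1(\FF_q)$. It determines $Z$ with its $H$-action. It also determines $V$, which is the set of logarithmic forms in the span of the $\Ca^i\omega_0$. Now apply Theorem \ref{bound}, with one generator of degree $m$ and $h^0(L^m)=m+1$.
\Endproof

\section{Reflection groups}\label{reflection}

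In this section we assume that $2g-2+n>0$, that $|H|$ is prime to $p$, and that $H$ is generated by pseudo-reflections. The equations \eqref{leading} then define $N$, and we can count their solutions.

\subsection{}\label{family}

We use the theorems of Chevalley--Shephard--Todd and of Solomon (\cite{Benson}, \S7.2--7.3). They say that $P^H$ is a polynomial ring $\FF_q[I_1,\ldots,I_s]$, that $\prod_ie_i=|H|$, and that $(P\otimes V)^H$ is the free $P^H$-module with basis
\[
  \diff I_i=\sum_l\frac{\partial I_i}{\partial\phi_l}\otimes\phi_l.
\]
In particular $A=\bigoplus_iW_{e_i}$ and $p\nmid e_i$. By Euler's formula we may take $c_i:=\diff I_i/e_i$. For a homogeneous invariant $I$ we have $(Ic)^\natural=Ic^\natural$ and $(Ic)^\flat=I^qc^\flat$. So the equation \eqref{equations} for $Ic$ is the one for $c$, multiplied by $a(I)^{(q)}$. It follows that $N$ is defined by the equations for $c_1,\ldots,c_s$ alone.

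Let $\omega$ be a logarithmic point, with cover $Z\to X$. For $\tau\in S$ choose a point $\xi\in Z$ above $\tau$, of ramification index $m_\xi$, and set $\rho_\tau:=m_\xi^{-1}\res_\xi\circ\,\omega$. Forms fixed by $\Ca_q$ have residues in $\FF_q$, so $\rho_\tau\in V^\vee:=\Hom(V,\FF_q)$. The corresponding point $a\in N(k)$ satisfies
\begin{equation}\label{fixres}
   \res_\tau a(I_i)=I_i(\rho_\tau)\qquad(\tau\in S,\ i=1,\ldots,s).
\end{equation}
We call a tuple $\rho\in(V^\vee)^S$ {\em admissible} if $\sum_\tau\rho_\tau$ vanishes on $V^H$. By the residue theorem, the tuple attached to $\omega$ is admissible. For admissible $\rho$, let $N_\rho\subset N$ be the closed subscheme defined by \eqref{fixres}.

These definitions extend to a stable $n$-pointed curve over a $k$-scheme $T$. We replace $\Omega_{X/k}$ by the relative dualizing sheaf. Then $W_e$ becomes a vector bundle on $T$, and $\hat{\Ca}$ is induced by the trace map of the relative Frobenius morphism. On the smooth locus this map is given by the linearized form of \eqref{local}. Hence it commutes with base change and with passing to the normalization of a fiber. We obtain relative schemes $N$ and $N_\rho$ over $\overline{\M}_{g,n}$.

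\begin{thm}\label{count}
The scheme $N$ is finite and flat over $\overline{\M}_{g,n}$, of degree $q^{\sum_ih^0(L^{e_i})}$. For every admissible $\rho$, the scheme $N_\rho$ is finite and flat of degree $q^D$, where
\[
  D\;=\;\dim V^H+\sum_{i=1}^s\big((2e_i-1)(g-1)+(e_i-1)n\big).
\]
In particular, every admissible tuple of residues occurs on every smooth marked curve.
\end{thm}

\proof
We work locally, over a ring $R$. An algebra of the form $R[t_1,\ldots,t_d]/(t_\alpha^q-G_\alpha)$, with weights as in \eqref{leading}, is free of rank $q^d$. Indeed, the leading forms $t_\alpha^q$ are a regular sequence, so the graded algebra for the weight filtration is $R[t]/(t_\alpha^q)$. This proves the claim for $N$.

The residue map $W_e\to R^S$ is surjective for $e\geq2$. For $e=1$ its image consists of the tuples with sum zero. We may therefore choose the coordinates $t_\alpha$ so that they include a basis of the residue functionals. As $\rho$ is admissible, \eqref{fixres} amounts to assigning constant values to these coordinates. By \eqref{residue}, the equations \eqref{leading} belonging to them become $I_i(\rho_\tau)^q=c_i^\flat(\rho_\tau)$. These hold because $\rho_\tau$ takes values in $\FF_q$.

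The remaining equations still have the form \eqref{leading} in the remaining coordinates. Their number is $\sum_ih^0(L^{e_i}(-S))$. This equals $D$ by Riemann--Roch, since exactly $\dim V^H$ of the $e_i$ are equal to $1$.
\Endproof

\begin{exa}\label{symmetric}
Let $q=p$, let $d<p$, and let the symmetric group $S_d$ act on $\FF_p^d$. A logarithmic point is a polynomial $T^d+a_1T^{d-1}+\cdots+a_d$, with $a_i\in W_i$, all of whose roots are logarithmic forms. Here $D=d^2(g-1)+nd(d-1)/2+1$. For the line with three points, we are counting plane curves of degree $d$, monic in $y$, on whose components $y\,\diff x/(x(x-1))$ is logarithmic. For prescribed residues in $\FF_p$ with sum zero there are $p^{(d-1)(d-2)/2}$ of them, counted with multiplicity.
\end{exa}

\subsection{Infinitesimal rigidity}

Let $X$ be smooth and $a\in N_\rho(k)$. A local generator $\eta$ of $L$ turns $a$ into a homomorphism $P^H\to\Oo_X$. The schemes $\Spec(\Oo_X\otimes_{P^H}P)$ glue to a finite flat cover $\pi:Z_a\to X$ with $H$-action, possibly disconnected. It carries the tautological forms $\omega(\phi)=(1\otimes\phi)\,\eta$.

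\begin{prop}\label{tangent}
If $Z_a$ is smooth, the tangent space of $N_\rho$ at $a$ is
\[
   \{\,\delta\in\Hom_H(V,H^0(Z_a,\Omega_{Z_a/k}))\mid\Ca_q\circ\delta=0\,\}.
\]
In particular, $a$ has multiplicity one if the components of $Z_a$ are ordinary.
\end{prop}

\proof
The map $\pi$ is generically \'etale, by the proof of Lemma \ref{pointlem}. The $\Oo_X$-module $(\pi_*\Oo_{Z_a}\otimes V)^H$ has the local basis $\diff I_i$. Hence the vectors $b=(b_i)\in\bigoplus_iH^0(L^{e_i}(-S))$ correspond to the linear maps $\beta$ from this module to $\Omega_{X/k}$, by the rule $\beta(\diff I_i)=b_i/\eta^{e_i-1}$. By duality for $\pi$, and because $p\nmid|H|$, such a map has the form $\sum f_l\otimes\phi_l\mapsto\sum f_l\,\delta(\phi_l)$ for a unique $\delta\in\Hom_H(V,H^0(\Omega_{Z_a/k}))$. Then $a+\epsilon b$ is the system of invariants of $\omega+\epsilon\delta$, where $\epsilon^2=0$.

The left hand side of \eqref{equations} has no term in $\epsilon$, and
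\[
  c^\flat(\omega+\epsilon\delta)=c^\flat(\omega)+\epsilon\sum_lf_l(\omega)^q\delta(\phi_l).
\]
So $b$ is tangent to $N_\rho$ if and only if $\sum_lf_l(\omega)\,\Ca_q\delta(\phi_l)=0$ for all covariants. By the uniqueness above, this means that $\Ca_q\circ\delta=0$.
\Endproof

\subsection{Quadratic differentials}

We now take $q=p\geq5$, $V=\FF_p$ and $H=\{\pm1\}$. Then $N$ is the scheme of all $a\in W_2$ with
\begin{equation}\label{quad}
    a^{(p)}=\hat{\Ca}(a^{(p+1)/2}).
\end{equation}
Its points are the quadratic differentials for which $\omega=\sqrt a$ is logarithmic. Every $\rho\in\FF_p^S$ is admissible, and $D=3g-3+n$.

\begin{thm}\label{sharp}
Let $p\geq5$ and $\rho\in\FF_p^S-\{0\}$. If $(X,S)$ is general, then $N_\rho$ is reduced. Thus there are exactly $p^{3g-3+n}$ sections $a\in H^0(X,L^2)$ with $\res_\tau a=\rho_\tau^2$ for all $\tau\in S$ whose square root is logarithmic.
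\end{thm}

Let $F$ be the function field of a connected \'etale chart of $\M_{g,n}$ over $k$. The main step is the following lemma. The dimension count in its proof is of the kind used for data of rank one in \cite{Bouw}.

\begin{lem}\label{separable}
Let $(X,S)$ be the generic curve over $F$. Then $N_\rho$ is \'etale over $F$ at every nonzero point $a\in N_\rho(\Fs)$.
\end{lem}

\proof
Let $B\subset X(\bar F)$ be the union of $S$ and the zeros of $a$, and let $E/\Fs$ be the field generated by the coordinates of these points. The space $\Der_k(E)$ has dimension $D$. Since $E$ is separable algebraic over the field generated by the moduli of $(X,B)$, the Kodaira--Spencer map
\[
   \kappa:\Der_k(E)\to H^1(X_E,\T_X(-B))
\]
is injective. Write $\omega=y\,\diff x$, with $x,y^2\in E(X)$. Let $K_\tau=\bar F((z))$ be the completion of $\bar F(X)$ at $\tau$. We regard $y$ as an element of $\bar F((z^{1/2}))$.

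\vspace{1ex}
{\bf Claim:} Every class $\kappa(\partial)$ is represented over $\bar F$ by an ad\`ele of vector fields $(\theta_\tau)$ such that $\langle\theta_\tau,\omega\rangle=h_\tau^p$, with $h_\tau\in yK_\tau$ almost all zero.
\vspace{1ex}

Any extension of $\partial$ to $E(X)$ acts on relative differential forms, by $\partial(u\,\diff v)=\partial u\,\diff v+u\,\diff(\partial v)$. Start with the extension for which $\partial x=0$. Applying it to the equation $y^p=-\diff^{p-1}y/\diff x^{p-1}$ shows that $(\diff/\diff x)^{p-1}$ kills $\partial y$. Hence $\partial\omega=\diff h$, and we may take $h\in yE(X)$. The extension $\partial_0:=\partial-(h/y)\,\diff/\diff x$ then satisfies $\partial_0\omega=0$.

For each closed point $\tau$ choose an extension $\partial_\tau$ which preserves $\Oo_{X,\tau}$ and, if $\tau\in B$, kills a local parameter. We take $\partial_\tau=\partial_0$ for almost all $\tau$. The vector fields $\theta_\tau:=\partial_\tau-\partial_0$ represent $\kappa(\partial)$, and
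\[
   \diff\langle\theta_\tau,\omega\rangle=\partial_\tau\omega=r_\tau\omega,
\]
where $r_\tau=\partial_\tau a/2a$ is regular at $\tau$. Integrating the exact form $r_\tau\omega$ term by term, we find a formal vector field $\theta'_\tau$, vanishing at $\tau$, with $\diff\langle\theta'_\tau,\omega\rangle=r_\tau\omega$. Replacing $\theta_\tau$ by $\theta_\tau-\theta_\tau'$ does not change the class, and makes $\langle\theta_\tau,\omega\rangle$ a $p$th power. Its $p$th root lies in $yK_\tau$ because $p$ is odd. This proves the claim.

Let $j_\tau$ be the order of $a$ at $\tau$ as a section of $L^2$, so that $\sum_\tau j_\tau/2=2g-2+n$. Put $\mu_\tau:=j_\tau/2$ if $j_\tau\leq2$, and $\mu_\tau:=j_\tau/2-1$ otherwise. Let $\nu$ be the number of points with $j_\tau\geq3$. The elements $h\in y\bar F(X)$ with $\ord_\tau h\geq\mu_\tau$ are the local sections of a line bundle $M$ of degree $-\sum\mu_\tau<0$. Therefore
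\[
   h^1(M)=g-1+\sum_\tau\mu_\tau=D-\nu.
\]
As $p\geq5$, we have $p\mu_\tau\geq j_\tau/2+1$ whenever $j_\tau\geq1$. The order of $\omega$ is $j_\tau/2-1$ on $S$ and $j_\tau/2$ elsewhere. So $h\mapsto h^p/\omega$ is a $p$-linear map $M\to\T_X(-B)$. By the claim, the image of $H^1(M)$ contains the image of $\kappa$, which spans a space of dimension $D$. We conclude that $\nu=0$.

In particular, all zeros of $a$ have multiplicity less than $p$. Hence they are $\Fs$-rational, and $E=\Fs$. The classes $\kappa(\partial)$ therefore span $H^1(\T_X(-S))$.

By \eqref{quad}, a tangent vector of $N_\rho\otimes\bar F$ at $a$ is a section $b\in H^0(L^2(-S))$ with $\Ca(a^{(p-1)/2}b)=0$. As $a^{(p-1)/2}b=\omega^p\cdot(b/\omega)$, this says that $b/\omega$ is exact. For $(\theta_\tau)$ as in the claim, the form $\theta_\tau b=h_\tau^p\,b/\omega$ is then exact over $\bar F((z^{1/2}))$, so its residue is zero. Thus $b$ is orthogonal to $H^1(\T_X(-S))$, and $b=0$ by Serre duality.
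\Endproof

\noindent{\bf Proof of Theorem \ref{sharp}:}
We use induction on $D$. For $D=0$ the scheme $N_\rho$ has length one. For $D>0$ we choose a stable curve $X_0$ with one node, as follows. If $g>0$, we identify two marked points of a general curve of type $(g-1,n+2)$. If $g=0$, we join a general curve of type $(0,n-1)$ to a curve of type $(0,3)$, keeping a point with $\rho_\tau\neq0$ on the first component.

A section $a$ of $L^2$ on $X_0$ is a section on the normalization which has the same residue $t$ at both points above the node. By \eqref{residue} and \eqref{quad}, the function $t$ on $N_\rho(X_0)$ satisfies
\[
    t^p=t^{(p+1)/2}.
\]
The roots of this equation are the squares $r^2$ with $r\in\FF_p$, and their multiplicities are at most $(p+1)/2$. The subscheme $t=r^2$ of $N_\rho(X_0)$ is the scheme $N_{\rho'}$ of the normalization, where $\rho'$ extends $\rho$ by $r$ at the two new points. It is reduced, by induction. So the maximal ideal of each local ring of $N_\rho(X_0)$ is generated by some $t-r^2$, and the ring has length at most $(p+1)/2<p$.

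By Theorem \ref{count}, the restriction of $N_\rho$ to the strict henselization of $\overline{\M}_{g,n}$ at $X_0$ is therefore a disjoint union of finite flat schemes of degree less than $p$. It follows that all points of the generic fiber are separable over $F$. They are nonzero because $\rho\neq0$. By Lemma \ref{separable}, $N_\rho$ is \'etale over the generic point of $\M_{g,n}$, and hence over a dense open subset.
\Endproof

\section{Groups of order divisible by $p$}\label{modular}

Definition \ref{logdef} makes sense for every subgroup $H\subset\GL(V)$. In this section we show that the assumption on $|H|$ in \S\ref{rigidity} is necessary, and that for odd $p$ it cannot be replaced by tameness.

\subsection{}

We begin with families of Artin--Schreier covers.

\begin{thm}\label{wild}
Suppose that $2g-2+n>0$ and that one of the following holds:
\begin{itemize}
\item[(i)] $g=0$;
\item[(ii)] $p$ is odd and $W_1$ contains a nonzero logarithmic form.
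\end{itemize}
Then $\Lambda(H,V)$ is finite if and only if $p$ does not divide $|H|$.
\end{thm}

A form as in (ii) exists if $n\geq2$ or if $X$ has positive $p$-rank.

\vspace{1ex}
\proof
One direction is Theorem \ref{bound}. For the other, we first find a logarithmic form $0\neq\eta\in W_1$ and a function $0\neq f\in K$ with
\[
    f\eta^p\in W_p,\qquad\Ca(f\eta)=0.
\]
In Case (i) we may assume that $0,1,\infty\in S$, and we take $\eta=\diff x/x$ and $f=x/(x-1)^2$. In Case (ii) we take any $\eta$ and consider the semilinear map
\[
   W_p\to W_2,\qquad f\eta^p\mapsto\Ca(f\eta^{p+1})=\eta\,\Ca(f\eta).
\]
It has a nonzero kernel, since $\dim W_p-\dim W_2=(p-2)(2g-2+n)>0$.

For $t\in k$ choose $w_t\in\Ks$ with $w_t^p-w_t=tf$. Then
\begin{equation}\label{AS}
   \Ca(w_t\eta)=\Ca(w_t^p\eta)-\Ca(tf\eta)=w_t\eta.
\end{equation}
The form $w_t\eta$ is a root of $T^p-\eta^{p-1}T-tf\eta^p$, so it is a regular section of the pullback of $L$.

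Now let $h\in H$ have order $p$. It is unipotent and nontrivial, so there are $\lambda_1,\lambda_2\in V^\vee$ with $\lambda_1\circ h=\lambda_1\neq0$ and $\lambda_2\circ h=\lambda_2+\lambda_1$. Set
\[
    \omega_t(\phi):=\big(\lambda_1(\phi)\,w_t+\lambda_2(\phi)\big)\,\eta.
\]
Composing with $h$ replaces $w_t$ by $w_t+1$. Hence the $H$-orbit of $\omega_t$ is Galois stable, and it is a logarithmic point by Remark \ref{integral}. The maps $\omega_t$ are pairwise distinct, so they form infinitely many orbits.
\Endproof

\subsection{}

Consider pairs $(Z\to X,\omega)$, where $\pi:Z\to X$ is a connected separable cover of degree $d$, not necessarily Galois, and $\omega\in H^0(Z,\pi^*L)$ is a logarithmic form with $k(Z)=K(\omega/\diff x)$. The conjugates of $\omega$ define a logarithmic point for $S_d$. So for $d<p$ there are finitely many such pairs.

\begin{thm}\label{tame}
Let $p$ be odd, $X=\PP^1$ and $n=3$. There are infinitely many pairwise non-isomorphic pairs $(Z\to X,\omega)$ of degree $p$ for which all ramification indices are at most $2$.
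\end{thm}

For $p\geq5$ we start from the family \eqref{AS} and change the map to the line. The substitution we use is modelled on Katz's middle convolution \cite{Katz}.

\vspace{1ex}
\noindent{\bf Proof for $p\geq5$:}
We take $S=\{0,1,\infty\}$. For $t\in k^\times$ let $Z$ be the smooth projective curve with equation
\[
    w^p-w=\frac{tu}{(u-1)^2}.
\]
It is \'etale over the $u$-line outside $u=1$. Above $u=1$ there is one point $\xi$, where $u-1$ has order $p$ and $w$ has its only pole, of order $2$. Above $u=0$ and $u=\infty$ lie the points $(u,w)=(0,i)$ and $(\infty,i)$, for $i\in\FF_p$. These two points are the zeros of $w-i$, and both are simple. We define
\[
   y:=\frac wu,\qquad x:=u+\frac1y=\frac{u(w+1)}{w},\qquad
   \omega:=y\,\diff x=w\frac{\diff u}{u}-\frac{\diff y}{y}.
\]
The form $\omega$ is logarithmic by \eqref{AS}. The divisor of $x$ is
\begin{equation}\label{divx}
   2\,(0,-1)-2\,(\infty,0)+\sum_{i\neq0,-1}\big((0,i)-(\infty,i)\big),
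\end{equation}
so $x$ defines a map $\pi:Z\to X$ of degree $p$. At $\xi$, the function $x-1=(u-1)+u/w$ has a zero of order $2$.

We have
\[
   \omega=(x-1)(w+1)\,\frac{\diff x}{x(x-1)}=(w+1)\frac{\diff x}{x}.
\]
The function $(x-1)(w+1)$ is regular wherever $x$ is, and $w+1$ is regular at the poles of $x$. Therefore $\omega\in H^0(Z,\pi^*L)$. Since $w=xy-1$ and $u=w/y$, the functions $x$ and $y$ generate $k(Z)$. For the same reason the pair $(Z\to X,\omega)$ determines $t=(w^p-w)(u-1)^2/u$.

It remains to bound the ramification, for all but finitely many $t$. Put $v:=(u+1)/(u-1)$ and consider the polynomials
\[
   Q:=\frac{w^p-w}{w(w+1)},\qquad G:=\frac{1-Q^2}{w(w+1)},\qquad R:=G-\frac{4Q^3}{t}.
\]
Here $G$ is a polynomial because $Q(0)=-1$ and $Q(-1)=1$. From $\diff w=(w^p-w)\,v\,\diff u/u$ and $v^2=1+4(w^p-w)/t$ we obtain
\begin{equation}\label{dx}
   \frac{\diff x}{x}=(1-vQ)\frac{\diff u}{u},\qquad
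   (1-vQ)(1+vQ)=w(w+1)R.
\end{equation}
The polynomials $Q$ and $G$ are coprime. The rational function $Q^3/G$ has zeros of order $3$, so it is separable. Hence, for all but finitely many $t$, the roots of $R$ are simple and different from $0$ and $-1$. Fix such a $t$.

At $\xi$ and on the support of \eqref{divx} the ramification index is at most $2$. At $(0,0)$ and $(\infty,-1)$ we have $vQ=1$, and \eqref{dx} shows that $\diff x$ has order $0$. At all other points, $x$ and $w(w+1)$ are units and $\diff u/u$ has order $0$. If $\diff x$ vanishes at such a point, then $vQ=1$. In particular $v\neq0$, so $\diff w$ does not vanish there. By \eqref{dx} the zero of $\diff x$ is simple, and the ramification index is $2$.

\vspace{1ex}
\noindent{\bf Proof for $p=3$:}
We take $S=\{0,1,-1\}$ and put $\Delta:=x^3-x$ and $\eta:=\diff x/\Delta$. Then $W_e$ consists of the sections $f\eta^e$, where $f$ is a polynomial of degree at most $e$. Consider the equation
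\begin{equation}\label{cubic}
    y^3+y^2+x^2y+t\Delta=0.
\end{equation}
At $x=\infty$ the ratio $y/x$ satisfies the separable equation $T^3+T+t=0$. No finite fiber has a triple root, because the coefficient of $y^2$ is nonzero. So \eqref{cubic} has distinct roots $y_1,y_2,y_3\in\Ks$, and the ramification indices are at most $2$. The forms $y_l\eta$ are regular sections of the pullback of $L$.

The power sums $\Sigma_j=\sum_ly_l^j$ are $\Sigma_1=\Sigma_3=-1$, $\Sigma_2=1+x^2$, and
\[
  \Sigma_4=1-x^2-x^4+t\Delta,\qquad
  \Sigma_7=-1+x^2+x^4+x^6-t\Delta(1+x^4)-t^2\Delta^2.
\]
Using $\Ca(f\eta)=\Ca(f\Delta^2\diff x)/\Delta$ and $\Delta^2=x^2+x^4+x^6$, we find that $\Ca(\Sigma_{3j+1}\eta)=\Sigma_{j+1}\eta$ for $j=0,1,2$. In other words,
\[
   \sum_ly_l^j\,\big(\Ca(y_l\eta)-y_l\eta\big)=0,\qquad j=0,1,2.
\]
The Vandermonde determinant is nonzero, so each $y_l\eta$ is logarithmic. Each root determines $t$, and there are only finitely many pairs of degree less than $3$. Hence \eqref{cubic} is irreducible for all but finitely many $t$, and the resulting pairs are distinct.
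\Endproof

\end{document}
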